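\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cl}{\mathfrak{C}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\wh}{\widehat}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\ub}{{\underline{\beta}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Pol}{\mathrm{Pol}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
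\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Quiver Schur superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang, Kashiwara and Tsuchioka identified the completed affine Hecke-Clifford and affine Sergeev superalgebras with completed quiver Hecke-Clifford superalgebras. We extend their isomorphism to the affine queer Schur superalgebras, which contain these superalgebras as corners. For this purpose we attach to an oriented Dynkin diagram with parity a family of graded superalgebras, the \emph{quiver Schur superalgebras}. It follows that the queer $q$-Schur superalgebras and their higher level analogues are $\Z$-graded, for every $q$ and over every algebraically closed field of characteristic $\ne2$. In particular, the category of polynomial representations of the supergroup $Q(m)$ has a graded version in every odd characteristic.
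\end{abstract}

\maketitle

\section{Introduction}

The isomorphism of Brundan-Kleshchev \cite{BK1} and Rouquier \cite{Rou} between Hecke algebras of type $A$ and Khovanov-Lauda-Rouquier algebras is a corner of a larger isomorphism. Ariki \cite{Ari} graded the $q$-Schur algebras, and Stroppel-Webster \cite{StW} identified the cyclotomic $q$-Schur algebras with cyclotomic quiver Schur algebras. The completed affine $q$-Schur algebras were treated by Miemietz-Stroppel \cite{MiS} and Maksimau-Stroppel \cite{MaS}.

In type $Q$, Kang, Kashiwara and Tsuchioka \cite[Theorems 4.4 and 5.4]{KKT} proved that the affine Hecke-Clifford and affine Sergeev superalgebras are isomorphic, after a completion, to quiver Hecke-Clifford superalgebras $\RC_n$. Their theorem has since been incorporated into isomeric Heisenberg categorification \cite{BS} and used to construct graded cellular bases \cite{LS}. The corresponding Schur superalgebras were studied by Brundan-Kleshchev \cite{BK2} and Du-Wan \cite{DW}, and there are related web categories, both finite \cite{BKu} and affine \cite{SoW}. As far as we know, no extension of the isomorphism of \cite{KKT} to Schur superalgebras has been given.

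\medskip
This paper provides that extension. Let $\kk$ be an algebraically closed field of characteristic $\ne2$. Let $H_n$ be the affine Hecke-Clifford superalgebra with $q^2\neq1$, or the affine Sergeev superalgebra. For a composition $\lambda$ of $n$, let $P_\lambda$ be the permutation supermodule of $H_n$. The \emph{affine queer Schur superalgebra} $\mathcal S(m,n)$ is the endomorphism algebra of $\bigoplus_\lambda P_\lambda$, where $\lambda$ has $m$ parts. It contains $H_n$ as a corner when $m\ge n$.

On the other side, starting from an oriented Dynkin diagram with parity, we construct explicit graded supermodules $\bP_\beta$ over $\RC_\beta$. The \emph{quiver Schur superalgebra} $\bS_\beta(m)$ is the endomorphism algebra of the sum of their convolution products (Definition~\ref{def:S}). We prove the following (Theorems~\ref{th:main} and~\ref{th:deg}, Corollary~\ref{cor:cyc}).
\begin{enumerate}
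\item The completion of $\mathcal S(m,n)$ at any central character $\beta$ is Morita superequivalent to the completion of $\bS_\beta(m)$.
\item Changing the multiplicities and parities of the summands of the $\bP_\beta$ turns this equivalence into an isomorphism. Its restriction to the corner $H_n$ is the isomorphism of \cite{KKT}.
\item The permutation supermodules of all cyclotomic quotients of $H_n$ are gradable. Hence the queer $q$-Schur superalgebras of all levels are $\Z$-graded.
\end{enumerate}
Gradings also exist for $q^2=1$, for an elementary reason. The assumption on the characteristic cannot be removed (\S\,\ref{sec:rest}). We do not obtain a presentation of $\bS_\beta(m)$ by generators and relations.

\medskip
In type $A$, the polynomial representations of the Khovanov-Lauda-Rouquier algebras play the role of the $\bP_\beta$. They do not suffice in type $Q$. The diagram attached to the Sergeev superalgebra in characteristic $p$ is $A^{(2)}_{p-1}$. It has no cycle, so its polynomial representations are projective, whereas $P_{(n)}$ is not projective for $n\ge p$. Our $\bP_\beta$ is the tensor product of a polynomial representation with one exterior algebra for each arrow.

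These exterior algebras come from a family of odd endomorphisms of $P_{(n)}$, parametrized by the conic that defines the Dynkin diagram. Their anticommutators satisfy an identity of Christoffel-Darboux type, which allows us to split off a Fock space at each edge. The family was suggested by Nazarov's duality \cite{Naz} between affine Sergeev superalgebras and queer Yangians, and by the odd elements with central anticommutators of Poletaeva-Serganova \cite{PS}. Its leading term is essentially the element in \cite[\S4]{DW}. We verify directly everything we need about it.

For the finite Sergeev superalgebra with $p>3$, the bare existence of gradings on permutation supermodules can also be deduced from the vanishing of their self-extensions. That argument does not identify the graded modules, and it fails for $p=3$.

\medskip
Section 2 recalls the quiver Hecke-Clifford superalgebras and treats diagrams without edges. Section 3 constructs the quiver Schur superalgebras. Section 4 proves the main theorem in the Hecke-Clifford case and derives its cyclotomic version. Section 5 deals with the Sergeev case.

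\section{Quiver Hecke-Clifford superalgebras}

Modules are finitely generated left supermodules, and isomorphisms are even. ``Graded'' refers to a $\Z$-grading compatible with the parity. Endomorphisms, even or odd, act on the right, so that $\End_R(R)=R$. If $E$ is a finite-dimensional superspace, $M\otimes E$ is the corresponding sum of copies of $M$ and of its parity shift $\Pi M$. We write $\{x,x'\}=xx'+x'x$.

\subsection{The superalgebra $\RC_\beta$}\label{sec:RC}

Let $J$ be a finite set with an involution $c$. Set $I=J/c$, and let $I_{\rm odd}$ be the image of the fixed points. Choose $\varepsilon\colon J\to\{0,1\}$ such that $\varepsilon^{-1}(0)\to I$ is bijective. The superalgebra $\A_n$ is generated by commuting even elements $y_a$ ($1\le a\le n$) and $e(\mu)$ ($\mu\in J^n$), and by odd elements $\cc_a$. The $e(\mu)$ are orthogonal idempotents with sum $1$, and
\[
\{\cc_a,\cc_b\}=2\delta_{ab},\qquad \cc_ay_b=(-1)^{\delta_{ab}}y_b\cc_a,\qquad \cc_ae(\mu)=e(c_a\mu)\cc_a,
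\]
where $c_a$ applies $c$ to the $a$-th entry. Define central elements $\eta_a\in\A_n$ by
\[
\eta_ae(\mu)=\begin{cases}y_a^2e(\mu)&\text{if $c\mu_a=\mu_a$,}\\ (-1)^{\varepsilon(\mu_a)}y_ae(\mu)&\text{otherwise.}\end{cases}
\]
For $\nu\in I^n$, let $e(\nu)$ be the sum of the $e(\mu)$ with $\mu$ lying over $\nu$.

Let $\beta=\sum m_i\alpha_i\in Q_+=\sum_i\Z_{\ge0}\alpha_i$ have height $n$, and let $I^\beta\subset I^n$ be the set of sequences of content $\beta$. Set
\[
\A_\beta=\bigoplus_{\nu\in I^\beta}\A_ne(\nu),\qquad B=\bigoplus_{\nu\in I^\beta}\kk[\eta_1,\dots,\eta_n]e(\nu),\qquad Z=B^{\Sym_n}.
\]
Let $Z_+\subset Z$ be the ideal of elements without constant term, and let $\wh Z$ be the completion at $Z_+$. For a $Z$-module $M$, we write $\wh M=\wh Z\otimes_ZM$ and $M_\loc=\Frac(Z)\otimes_ZM$. For $\wh Z$-modules, ``$\loc$'' refers to $\Frac(\wh Z)$.

Let $Q_{ij}(z,z')=Q_{ji}(z',z)$ ($i,j\in I$) be polynomials with $Q_{ii}=0$ and $Q_{ij}\neq0$ for $i\ne j$. Set
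\[
f_a=\sum_{\mu_a=\mu_{a+1}}(y_{a+1}-y_a)^{-1}e(\mu)+\sum_{\mu_a=c\mu_{a+1}}(y_{a+1}+y_a)^{-1}\cc_a\cc_{a+1}e(\mu).
\]
Then $f_ae(\nu)=0$ if $\nu_a\ne\nu_{a+1}$, and $(\eta_a-\eta_{a+1})f_a\in\A_n$. Adjoin to $(\A_\beta)_\loc$ even elements $\ts_1,\dots,\ts_{n-1}$ subject to the braid relations and
\begin{equation}\label{eq:ts}
\ts_ax=s_a(x)\ts_a\ \ (x\in\A_\beta),\qquad
\ts_a^2e(\nu)=\bigl(Q_{\nu_a\nu_{a+1}}(\eta_a,\eta_{a+1})-f_a^2\bigr)e(\nu).
\end{equation}
By \cite[Theorem 3.8]{KKT}, the quiver Hecke-Clifford superalgebra $\RC_\beta$ is the subalgebra generated by $\A_\beta$ and the elements $\sigma_a=\ts_a+f_a$. It is free of rank $n!$ over $\A_\beta$ \cite[Corollary 3.9]{KKT}, and $Z$ is central in it. We shall use this description in the following form, also after completion.
\begin{equation}\label{eq:crit}
\parbox{0.86\textwidth}{Let $M$ be an $\A_\beta$-module without $Z$-torsion. An extension of the action to $\RC_\beta$ amounts to even operators $\ts_a$ on $M_\loc$ which satisfy the braid relations and \eqref{eq:ts}, and for which $\ts_a+f_a$ preserves $M$.}
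\end{equation}

We assume given a symmetric $\Z$-valued form with $(\alpha_i,\alpha_i)>0$ such that $\RC_\beta$ is graded by
\[
\deg \cc_a=0,\quad\deg y_ae(\nu)=(\alpha_{\nu_a},\alpha_{\nu_a}),\quad \deg\sigma_ae(\nu)=-(\alpha_{\nu_a},\alpha_{\nu_{a+1}}).
\]
We also assume that $Q_{ij}=1$ if $(\alpha_i,\alpha_j)=0$. The \emph{edges} of the Dynkin diagram are the pairs $\{i,j\}$ with $(\alpha_i,\alpha_j)<0$.

\subsection{Diagrams without edges}

Let $\RC^0_\beta$ be the graded superalgebra obtained by deleting all edges, so that $Q_{ij}=1$ for $i\ne j$. We denote its elements $\ts_a,\sigma_a$ by $\ts^0_a,\sigma^0_a$.

\begin{lemma}\label{lem:edgeless}
There is a graded projective $\RC^0_\beta$-module $\Pol_\beta$ with the following property. Every $\wh{\RC}{}^0_\beta$-module which is projective over $\wh\A_\beta$ is isomorphic to $\wh\Pol_\beta\otimes E$ for some superspace $E$.
\end{lemma}

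\begin{proof}
Let $n_1=\sum_{i\in I_{\rm odd}}m_i$. By \cite[Theorem 3.13]{KKT}, $\RC^0_\beta$ has a full corner isomorphic to $\mathrm R^0_\beta\otimes\Cl_{n_1}$. Here $\mathrm R^0_\beta$ is the quiver Hecke superalgebra of the diagram without edges, and $\Cl_{n_1}$ is the Clifford superalgebra on $n_1$ generators. The unit of $\RC^0_\beta$ is a sum of $2^{n-n_1}$ conjugates of the idempotent of this corner.

In $\mathrm R^0_\beta$, crossings of distinct colours are invertible, so all the $e(\nu)$ are conjugate. If the equal entries of $\nu$ are adjacent, then $e(\nu)\mathrm R^0_\beta e(\nu)$ is a tensor product of nilHecke and odd nilHecke algebras. On $r$ strands, these are matrix algebras of size $r!$ over the symmetric and the odd symmetric polynomials, respectively \cite{KL,EKL}. Hence $\mathrm R^0_\beta$ is a matrix algebra of size $n!$ over a connected graded superalgebra.

It follows that $\wh\RC{}^0_\beta$ has, up to parity, a unique simple module $L$, of dimension $n!\,d$ with $d=2^{n-n_1}2^{\lceil n_1/2\rceil}$. Let $\Pol_\beta$ correspond to the tensor product of the (skew) polynomial representation of $\mathrm R^0_\beta$ with a simple $\Cl_{n_1}$-module. Then $\wh\Pol_\beta$ is the projective cover of $L$, up to parity.

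A simple $\wh\A_\beta$-module $S$ has dimension $d$. So the coinduced module $\Hom_{\wh\A_\beta}(\wh\RC{}^0_\beta,S)$ has dimension $n!\,d$, and it is $L$ up to parity. If $M$ is projective over $\wh\A_\beta$, then $\Ext^1_{\wh\RC{}^0_\beta}(M,L)\simeq\Ext^1_{\wh\A_\beta}(M,S)=0$. Hence $M$ is projective.
\end{proof}

\section{Quiver Schur superalgebras}

\subsection{The lattices attached to an arrow}

Choose an orientation of each edge. For an arrow $h\colon i\to j$, define $D_h,\bar D_h\in Z[z]$ by
\[
D_h\,e(\nu)=\prod_{\nu_b=i}(z-\eta_b)\,e(\nu),\qquad \bar D_h\,e(\nu)=\prod_{\nu_b=j}Q_{ij}(z,\eta_b)\,e(\nu),
\]
and set $U_h=Z[z]/(D_h)$. For $1\le a\le n$, define $g_a,g_a^*\in B\otimes_ZU_h$ by the following formulas on $e(\nu)$:
\[
g_a=\prod_{\substack{b<a\\\nu_b=i}}(z-\eta_b)\prod_{\substack{b>a\\\nu_b=j}}Q_{ij}(z,\eta_b),\qquad
g^*_a=\prod_{\substack{b<a\\\nu_b=j}}Q_{ij}(z,\eta_b)\prod_{\substack{b>a\\\nu_b=i}}(z-\eta_b).
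\]
Let $N_h$ and $N_h^*$ be the ideals of $B\otimes_ZU_h$ generated by the $g_a$ and by the $g^*_a$, respectively. The group $\Sym_n$ acts on $B\otimes_ZU_h$ through $B$.

Let $\tr\colon U_h\to Z$ be the coefficient of $z^{m_i-1}$ in the remainder modulo $D_h$. We define a $B_\loc$-bilinear pairing on $B_\loc\otimes_ZU_h$ by $\langle f,g\rangle=\tr(fg/\bar D_h)$. By Lagrange interpolation, on $e(\nu)$ we have
\begin{equation}\label{eq:pair}
\langle f,g\rangle=\sum_{\nu_b=i}\frac{f(\eta_b)\,g(\eta_b)}{(\partial_zD_h)(\eta_b)\,\bar D_h(\eta_b)} .
\end{equation}

\begin{lemma}\label{lem:N}
Let $h\colon i\to j$ be an arrow and $\nu\in I^\beta$.
\begin{enumerate}[\rm(i)]
\item The elements $g_a$ with $\nu_a=i$ form a basis of $N_he(\nu)$ over $Be(\nu)$. The same holds for the $g_a^*$ and $N_h^*e(\nu)$.
\item The pairing restricts to a perfect pairing $N_h\times N_h^*\to B$.
\item If $\nu_a=\nu_{a+1}$, then $(1-s_a)N_he(\nu)\subset(\eta_a-\eta_{a+1})N_he(\nu)$.
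\item If $(\nu_a,\nu_{a+1})=(i,j)$, then $s_a(N_he(s_a\nu))$ has a basis which becomes a basis of $N_he(\nu)$ when one of its members is multiplied by $Q_{ij}(\eta_a,\eta_{a+1})$.
\item If $\nu_a\ne\nu_{a+1}$ and $\{\nu_a,\nu_{a+1}\}\ne\{i,j\}$, then $s_a(N_he(s_a\nu))=N_he(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $a$, let $a'>a$ be the next index with $\nu_{a'}=i$. Put $g_{a'}=0$ if there is none. Then $g_{a'}$ divides $g_a$ if $\nu_a\ne i$, and it divides $(z-\eta_a)g_a$ if $\nu_a=i$. By descending induction on $a$, the ideal generated by $\{g_b\}_{b\ge a}$ is spanned by the $g_b$ with $b\ge a$ and $\nu_b=i$. If $\nu_a=\nu_b=i$, then $g_a(\eta_b)$ vanishes for $b<a$ and is non-zero for $b=a$. This gives linear independence. The proof for $N^*_h$ is the same with the order reversed.

(ii) Let $\nu_a=\nu_b=i$. If $a>b$, every term of \eqref{eq:pair} for $\langle g_a,g_b^*\rangle$ vanishes. If $a=b$, then $g_ag_a^*=\bar D_hD_h/(z-\eta_a)$, so $\langle g_a,g_a^*\rangle=1$. If $a<b$, then $\bar D_h$ divides $g_ag_b^*$, so $\langle g_a,g_b^*\rangle\in B$. Thus the Gram matrix is unitriangular.

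(iii) If $\nu_a\ne i$, then $s_a$ fixes the basis in (i). If $\nu_a=i$, it fixes all of its members except $g_{a+1}$, and $s_ag_{a+1}=g_{a+1}+(\eta_a-\eta_{a+1})g_a$. Since $(1-s_a)Be(\nu)\subset(\eta_a-\eta_{a+1})Be(\nu)$, the assertion follows.

(iv) Applying $s_a$ to the basis for $s_a\nu$ gives the $g_b$ with $b\ne a$ and $\nu_b=i$, together with an element $g^\circ$ such that $g_a=Q_{ij}(z,\eta_{a+1})g^\circ$. As $g_{a'}$ divides $(z-\eta_a)g^\circ$, we have $g_a\equiv Q_{ij}(\eta_a,\eta_{a+1})g^\circ$ modulo the span of the basis elements $g_b$ with $b>a$.

(v) Here $s_a$ carries one basis to the other.
\end{proof}

\subsection{The supermodules $\bP_\beta$}

Set $N=\bigoplus_hN_h$ and $N^*=\bigoplus_hN^*_h$, regarded as odd, and let
\[
F_\beta=\textstyle\bigwedge_BN .
\]
Define $\kappa_a\in B$ by $\kappa_ae(\nu)=Q_{\nu_a\nu_{a+1}}(\eta_a,\eta_{a+1})e(\nu)$ if there is an arrow $\nu_a\to\nu_{a+1}$, and $\kappa_ae(\nu)=e(\nu)$ otherwise. Let $\rho_a$ be the operator $\kappa_a\circ s_a$ on $(F_\beta)_\loc$. The $\rho_a$ satisfy the braid relations by \cite[Lemma 3.4]{KKT}. Lemma~\ref{lem:N} shows that they preserve $F_\beta$ and have the following properties.
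\begin{equation}\label{eq:rho1}
\parbox{0.86\textwidth}{If $\nu_a=\nu_{a+1}$, then on $F_\beta e(\nu)$ we have $\rho_a^2=1$, and $1-\rho_a$ takes values in $(\eta_a-\eta_{a+1})F_\beta$.}
\end{equation}
\begin{equation}\label{eq:rho2}
\parbox{0.86\textwidth}{If $\nu_a\ne\nu_{a+1}$, then $\rho_a^2=Q_{\nu_a\nu_{a+1}}(\eta_a,\eta_{a+1})$ on $F_\beta e(\nu)$, and $\rho_a(F_\beta e(\nu))$ contains a member of a basis of $F_\beta e(s_a\nu)$.}
\end{equation}
For the last assertion, apply $\rho_a$ to a top exterior product if there is an arrow $\nu_{a+1}\to\nu_a$, and to $1$ otherwise.

We grade $N_h$ by giving $z$ the degree of $\eta_ae(\nu)$ for $\nu_a=i$. We then add
\[
\sum_{a<b,\ \nu_a\to\nu_b}(\alpha_{\nu_a},\alpha_{\nu_b})
\]
to all degrees in $F_\beta e(\nu)$. On $F_\beta e(\nu)$, the operator $\rho_a$ has degree $0$ if $\nu_a=\nu_{a+1}$, and degree $-(\alpha_{\nu_a},\alpha_{\nu_{a+1}})$ otherwise.

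\begin{prop}\label{prop:tensor}
Let $M$ be an $\RC^0_\beta$-module which is projective over $B$. Then $M\otimes_BF_\beta$ is an $\RC_\beta$-module, with $\A_\beta$ acting on $M$ and $\ts_a=\ts^0_a\otimes\rho_a$. It is graded if $M$ is. The construction also applies to the completions.
\end{prop}

\begin{proof}
The braid relations and \eqref{eq:ts} follow from those for the $\ts^0_a$ and the formulas for $\rho_a^2$. Moreover,
\[
\sigma_a(m\otimes\phi)=\sigma_a^0m\otimes\rho_a\phi+f_am\otimes(\phi-\rho_a\phi).
\]
This lies in $M\otimes_BF_\beta$ by \eqref{eq:rho1}, and it has the required degree. Now apply \eqref{eq:crit}.
\end{proof}

\begin{definition}\label{def:S}
Set $\bP_\beta=\Pol_\beta\otimes_BF_\beta$ and $\bP_0=\kk$. For $\ub=(\beta_1,\dots,\beta_m)\in Q_+^m$ with sum $\beta$, let $\bP_\ub=\bP_{\beta_1}\circ\dots\circ\bP_{\beta_m}$ be the $\RC_\beta$-module induced from the outer tensor product. The \emph{quiver Schur superalgebra} is the graded superalgebra
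\[
\bS_\beta(m)=\End_{\RC_\beta}\Bigl(\bigoplus_{\ub}\bP_\ub\Bigr).
\]
\end{definition}

\begin{example}
Consider type $A_2^{(2)}$, with $0$ odd, the arrow $0\to1$ and $Q_{01}(z,z')=z^2-z'$. Let $\beta=2\alpha_0+\alpha_1$. For $\nu=(1,0,0)$, $(0,1,0)$ and $(0,0,1)$, the bases of $Ne(\nu)$ are
\[
\{1,\ z-\eta_2\},\qquad\{z^2-\eta_2,\ z-\eta_1\},\qquad\{z^2-\eta_3,\ (z-\eta_1)(z^2-\eta_3)\}.
\]
The summands of $\bP_\beta$ given by $\bigwedge^0N$ and $\bigwedge^2N$ are the polynomial representations for the two orientations. The third summand is $\Pol_\beta\otimes_BN$.
\end{example}

\section{Relation to the affine queer $q$-Schur superalgebras}

Fix $q\in\kk^\times$ and set $\xi=q-q^{-1}$. Until \S\,\ref{sec:rest} we assume that $q^2\ne1$.

\subsection{Affine queer $q$-Schur superalgebras}

Let $A_n$ be the superalgebra generated by commuting even elements $X_a^{\pm1}$ and odd elements $C_a$ ($1\le a\le n$), with
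\[
\{C_a,C_b\}=2\delta_{ab},\qquad C_aX_a=X_a^{-1}C_a,\qquad C_aX_b=X_bC_a\quad(a\ne b).
\]
Let $\mathsf H_n$ be the Iwahori-Hecke algebra of $\Sym_n$, with $T_a^2=\xi T_a+1$. The \emph{affine Hecke-Clifford superalgebra} $H_n$ is generated by $A_n$ and $\mathsf H_n$. The element $T_a$ commutes with $X_b$ and $C_b$ for $b\ne a,a+1$, and
\[
T_aC_a=C_{a+1}T_a,\qquad (T_a+\xi C_aC_{a+1})X_aT_a=X_{a+1}.
\]
By the PBW theorem, $H_n\simeq A_n\otimes\mathsf H_n\simeq\mathsf H_n\otimes A_n$ as vector spaces. The elements $w_a=X_a+X_a^{-1}$ are central in $A_n$. Symmetric polynomials in $w_a,w_{a+1}$ commute with $T_a$ (see \eqref{eq:Tw} below). Hence $Z_n=\kk[w_1,\dots,w_n]^{\Sym_n}$ is central in $H_n$.

For a composition $\lambda$ of $n$, let $\mathsf H_\lambda\subset\mathsf H_n$ be the parabolic subalgebra. Let $\kk\one$ be its one-dimensional module with $T_a\one=q\one$. Set
\[
P_\lambda=H_n\otimes_{\mathsf H_\lambda}\kk\one,\qquad
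\mathcal S(m,n)=\End_{H_n}\Bigl(\bigoplus_\lambda P_\lambda\Bigr),
\]
where $\lambda$ runs over the compositions of $n$ with $m$ non-negative parts. Note that $P_{(1^n)}=H_n$, and that $P_{(n)}=A_n\one$ is free of rank one over $A_n$.

\subsection{Completion and the main theorem}

Let $I\subset\kk$ be finite. An element $\beta\in Q_+$ of height $n$ is a multiset of values of the $w_a$, so it defines a maximal ideal of $Z_n$. Let $\wh H_\beta$, $\wh A_\beta$, $\wh P_\beta$ and $\wh{\mathcal S}_\beta(m)$ be the completions at this ideal of $H_n$, $A_n$, $P_{(n)}$ and $\mathcal S(m,n)$. Set
\[
K(u,u')=u^2-(q^2+q^{-2})uu'+u'^2+4\xi^2 .
\]

\begin{theorem}[{\cite[Theorem 4.4, Lemma 4.5, \S4.6]{KKT}}]\label{th:KKT}
There exist data as in {\rm\S\,\ref{sec:RC}} with $I_{\rm odd}=I\cap\{\pm2\}$, an orientation, and generators $\eta^{(i)}$ of the maximal ideals of $\kk[[u-i]]$, with the following properties.
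\begin{enumerate}[\rm(a)]
\item For $i\ne j$, $K(u,u')$ is a unit multiple of $Q_{ij}(\eta^{(i)}(u),\eta^{(j)}(u'))$ in $\kk[[u-i,u'-j]]$.
\item For each arrow $i\to j$, we have $Q_{ij}(z,z')=\pm z^r\pm z'$ with $r\in\{1,2\}$.
\item There are isomorphisms $\wh\RC_\beta\simeq\wh H_\beta$, compatible with the parabolic subalgebras. They identify $\wh\A_\beta$ with $\wh A_\beta$, and $\eta_ae(\nu)$ with $\eta^{(\nu_a)}(w_a)e(\nu)$.
\end{enumerate}
\end{theorem}

These properties are read off from the construction in \cite[\S\S4.4--4.5]{KKT}, with the edges oriented so that no arrow starts at a vertex with $(\alpha_i,\alpha_i)=4$. The case $q^2=-1$ is only sketched there. The one step of the proof that needs $q^4\ne1$ is the choice of coordinates for which \cite[Lemma 4.5 (i)]{KKT} holds. If $q^2=-1$, then $K=(u+u'-4)(u+u'+4)$, and that lemma is immediate for $\eta^{(i)}=u-i$ and $Q_{ij}(z,z')=z+z'$ on every edge.

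From now on we identify $\wh\RC_\beta$ with $\wh H_\beta$. Here is our main result.

\begin{theorem}\label{th:main}
Let $\beta\in Q_+$ have height $n$, and let $m\ge1$.
\begin{enumerate}[\rm(i)]
\item There are non-zero finite-dimensional superspaces $E$ and $E'$ such that $\wh P_\beta\otimes E\simeq\wh\bP_\beta\otimes E'$.
\item The superalgebras $\wh{\mathcal S}_\beta(m)$ and $\wh\bS_\beta(m)$ are Morita superequivalent.
\item There are a graded superalgebra $\bS^\flat_\beta(m)$, graded Morita superequivalent to $\bS_\beta(m)$, and an isomorphism
\[
\wh\bS{}^\flat_\beta(m)\simeq\wh{\mathcal S}_\beta(m).
\]
If $m\ge n$, then $\RC_\beta$ is a graded corner of $\bS^\flat_\beta(m)$, and on this corner the isomorphism is that of Theorem~\ref{th:KKT}.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsubsection{Strategy of the proof}

We shall let the Clifford algebra of $N\oplus N^*$ act on a multiple of $\wh P_\beta$. The vacuum space of this action will be a module for the diagram without edges.

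Let $U^*_h$ be a second copy of $U_h$. Set
\[
V=\bigoplus_h(\wh U_h\oplus\wh U^*_h),\qquad W=\wh B_\loc\otimes_{\wh Z}V .
\]
We regard $\wh N_h$ as a lattice in the first copy and $\wh N^*_h$ as a lattice in the second. Let $\langle\ ,\ \rangle$ be the symmetric form on $W$ which pairs $U_h$ with $U_h^*$ by \eqref{eq:pair} and vanishes on all other pairs of summands. For a superalgebra $\Cl$, we identify $\wh P_\beta\otimes\Cl$ with the superalgebra $\wh\A_\beta\otimes\Cl$.

\begin{lemma}\label{lem:key}
There exist a finite-dimensional Clifford superalgebra $\Cl$ and a $\wh B_\loc$-linear map $\gamma$ from $W$ to the odd part of $(\wh\A_\beta)_\loc\otimes\Cl$ such that
\begin{enumerate}[\rm(a)]
\item $\{\gamma(x),\gamma(x')\}=\langle x,x'\rangle$ for $x,x'\in W$,
\item $\gamma(\wh N\oplus\wh N^*)\subset\wh\A_\beta\otimes\Cl$,
\item for $x\in V$, right multiplication by $\gamma(x)$ commutes with the action of $\wh H_\beta$ on $(\wh P_\beta\otimes\Cl)_\loc$.
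\end{enumerate}
\end{lemma}

We first deduce the theorem from this lemma, which is proved in \S\S\,\ref{sec:Psi}--\ref{sec:key}.

\subsubsection{Proof of {\rm(i)}}

Set $M=\wh P_\beta\otimes\Cl$ and $M^0=\{m\in M\,;\ m\gamma(\wh N^*)=0\}$. By (a) and (b), the Clifford algebra of $\wh N\oplus\wh N^*$ acts on $M$ from the right. By Lemma~\ref{lem:N}\,(ii), it is the full endomorphism algebra of its Fock module $\wh F_\beta$ over $\wh B$. Hence we have an isomorphism of $\wh\A_\beta$-modules
\begin{equation}\label{eq:fock}
M^0\otimes_{\wh B}\wh F_\beta\xrightarrow{\ \sim\ }M,\qquad m\otimes(x_1\wedge\dots\wedge x_r)\mapsto m\gamma(x_1)\cdots\gamma(x_r).
\end{equation}
In particular $M^0$ is a non-zero direct summand of $M$, so it is projective over $\wh\A_\beta$.

The operator $\ts_a$ on $M_\loc$ is semilinear over $\wh B_\loc$. Therefore (c) gives
\[
\ts_a\bigl(m\gamma(x)\bigr)=(\ts_am)\gamma(s_ax)\qquad(x\in W).
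\]
The $\wh B_\loc$-span of $\wh N^*$ is $\bigoplus_h\wh B_\loc\otimes\wh U_h^*$, which is stable under $s_a$. Hence $\ts_a$ preserves $M^0_\loc$. Let $\ts^0_a$ be the restriction of $\kappa_a^{-1}\ts_a$ to $M^0_\loc$. Under \eqref{eq:fock} we then have $\ts_a=\ts^0_a\otimes\rho_a$. The $\ts^0_a$ satisfy the braid relations by \cite[Lemma 3.4]{KKT}. They satisfy \eqref{eq:ts} for the diagram without edges, because $\kappa_as_a(\kappa_a)$ equals $Q_{\nu_a\nu_{a+1}}(\eta_a,\eta_{a+1})$ on $e(\nu)$ if $\nu_a\ne\nu_{a+1}$, and equals $1$ otherwise.

Let us check that $\sigma^0_a=\ts^0_a+f_a$ preserves $M^0$. Take $m\in e(\nu)M^0$. If $\nu_a=\nu_{a+1}$, then $\sigma_a^0m=\sigma_am$ lies in $M\cap M^0_\loc=M^0$. If $\nu_a\ne\nu_{a+1}$, then
\[
\sigma^0_am\otimes\rho_a\phi=\sigma_a(m\otimes\phi)\in M^0\otimes_{\wh B}\wh F_\beta\qquad\text{for all }\phi\in F_\beta e(\nu).
\]
By \eqref{eq:rho2}, we may choose $\phi$ so that $\rho_a\phi$ belongs to a basis. Thus $\sigma^0_am\in M^0$.

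By \eqref{eq:crit}, $M^0$ is an $\wh\RC{}^0_\beta$-module, and $M$ is obtained from it by Proposition~\ref{prop:tensor}. Lemma~\ref{lem:edgeless} gives $M^0\simeq\wh\Pol_\beta\otimes E'$. Hence $\wh P_\beta\otimes\Cl\simeq\wh\bP_\beta\otimes E'$.

\subsubsection{Proof of {\rm(ii)} and {\rm(iii)}}

Let $Y=\bP_\beta\oplus\Pi\bP_\beta$, and let $R$ be its algebra of even endomorphisms. The indecomposable graded summands of $Y$ correspond to the simple graded modules of the finite-dimensional graded algebra $R/Z_+R$. The indecomposable summands of $\wh Y$ correspond to its simple ungraded modules. Every simple module of a finite-dimensional graded algebra is gradable, uniquely up to shift \cite{GG}. So completion gives a bijection between the two kinds of summands, up to degree shift.

By (i) and the Krull-Schmidt theorem over $\wh Z$, there is therefore a graded $\RC_\beta$-module $\bP^\flat_\beta$ such that
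\begin{equation}\label{eq:flat}
\wh\bP{}^\flat_\beta\simeq\wh P_\beta ,
\end{equation}
and which has the same indecomposable summands as $\bP_\beta$, up to shifts of degree and parity. For $\beta=\alpha_i$ we take $\bP^\flat_\beta=\RC_\beta$, with the isomorphism of Theorem~\ref{th:KKT}. Define $\bP^\flat_\ub$ and $\bS^\flat_\beta(m)$ as in Definition~\ref{def:S}. Induction is additive in each factor, so $\bS^\flat_\beta(m)$ and $\bS_\beta(m)$ are graded Morita superequivalent.

The module $P_\lambda$ is induced from the outer tensor product of the $P_{(\lambda_k)}$. Decompose its completion at $\beta$ according to the maximal ideals of $Z_{\lambda_1}\otimes\dots\otimes Z_{\lambda_m}$ lying over $\beta$. By \eqref{eq:flat} and Theorem~\ref{th:KKT}\,(c), we obtain
\begin{equation}\label{eq:Plam}
\wh Z\otimes_{Z_n}P_\lambda\simeq\bigoplus_{\ub}\wh\bP{}^\flat_\ub ,
\end{equation}
where $\ub$ has sum $\beta$ and $\beta_k$ has height $\lambda_k$. Completion is flat, so it commutes with $\End$. This gives $\wh\bS{}^\flat_\beta(m)\simeq\wh{\mathcal S}_\beta(m)$, and hence (ii). For $\lambda=(1^n)$, the isomorphism \eqref{eq:Plam} is $\wh H_\beta\simeq\wh\RC_\beta$, which proves the last assertion.

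\subsubsection{A family of odd endomorphisms}\label{sec:Psi}

Let $\Gamma$ be the conic $K(u,u')=0$. For $\pp=(u,u')\in\Gamma$, set $\bar\pp=(u',u)$ and
\[
v=\frac{qu-q^{-1}u'}{2\xi},\qquad \bar v=\frac{qu'-q^{-1}u}{2\xi}.
\]
Since $K=4\xi^2(1-v\bar v)$, we have $v\bar v=1$ on $\Gamma$. Put $C'_a=C_aX_a$ and $\ell_a(\pp)=C'_a-vC_a$. We define
\begin{equation}\label{eq:Psi}
\Psi(\pp)=\sum_{a=1}^n\ \prod_{b<a}(w_b-u)\cdot\ell_a(\pp)\cdot\prod_{b>a}(w_b-u'),\qquad
\Delta(\pp)=\prod_{a=1}^n(w_a-u).
\end{equation}

\begin{lemma}\label{lem:Psi}
The following identities of functions on $\Gamma$ and on $\Gamma\times\Gamma$ hold.
\begin{enumerate}[\rm(i)]
\item $T_a\Psi(\pp)\one=q\,\Psi(\pp)\one$ in $P_{(n)}$, for $1\le a<n$.
\item There is a rational function $\omega$ on $\Gamma\times\Gamma$ such that
\[
\{\Psi(\pp_1),\Psi(\pp_2)\}=\omega(\pp_1,\pp_2)\bigl(\Delta(\pp_1)\Delta(\pp_2)-\Delta(\bar\pp_1)\Delta(\bar\pp_2)\bigr).
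\]
It is regular outside the curve $\pp_2=\bar\pp_1$, and $1/\omega$ is a local equation of this curve at each of its points.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) First let $n=2$ and $T=T_1$. We have $C_a'^2=1$ and $\{C_a,C_a'\}=w_a$, and the odd generators with different indices anticommute. Put $\delta=C_2-C_1$ and $\delta'=C_2'-C_1'$. Then $\delta^2=\delta'^2=2$ and $\{\delta,\delta'\}=w_1+w_2$. Since $(T+\xi C_1C_2)C_1=C_2T^{-1}$, the defining relations become
\[
TC_1=C_2T,\quad TC_2=C_1T+\xi\delta,\quad TC_2'=C_1'T,\quad TC_1'=C_2'T-\xi\delta'.
\]
Applying them to $w_a=\{C_a,C'_a\}$, we get
\begin{equation}\label{eq:Tw}
Tw_1=w_2T+\theta,\qquad Tw_2=w_1T-\theta,\qquad\text{where }\theta=\xi(w_1-\delta\delta').
\end{equation}
So $T-q$ acts on $P_{(2)}=A_2\one$ as follows:
\begin{gather*}
C_1\mapsto q\delta,\qquad C_2\mapsto-q^{-1}\delta,\qquad C_1'\mapsto q^{-1}\delta',\qquad C_2'\mapsto-q\delta',\\
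C_1w_2+w_1C_2\mapsto\delta(\xi w_1-\theta)=2\xi\delta',\\
C_1'w_2+w_1C_2'\mapsto-\delta'(\xi w_2+\theta)=-2\xi\delta .
\end{gather*}
Therefore it sends $\Psi=\ell_1(w_2-u')+(w_1-u)\ell_2$ to
\[
\bigl(v(qu'-q^{-1}u)-2\xi\bigr)\delta+\bigl(qu-q^{-1}u'-2\xi v\bigr)\delta'=0 .
\]
Now let $n$ be arbitrary. The terms of \eqref{eq:Psi} with index different from $a$ and $a+1$ commute with $T_a$. The sum of the other two terms is the expression just treated, placed in positions $a,a+1$ and multiplied by a polynomial in the other $w_b$.

(ii) Write $\pp_k=(u_k,u_k')$, and let $v_k$ be the value of $v$ at $\pp_k$. We have
\[
\{\ell_a(\pp_1),\ell_a(\pp_2)\}=2(1+v_1v_2)-(v_1+v_2)w_a .
\]
We claim that
\begin{equation}\label{eq:CD}
\{\ell_a(\pp_1),\ell_a(\pp_2)\}=\omega\cdot\bigl((w_a-u_1)(w_a-u_2)-(w_a-u_1')(w_a-u_2')\bigr)
\end{equation}
for a function $\omega$ with the stated properties.

If $q^2\ne-1$, then $v$ is a coordinate on $\Gamma$, with $u=k_0(qv+q^{-1}v^{-1})$ and $u'=k_0(q^{-1}v+qv^{-1})$, where $k_0=2/(q+q^{-1})$. Setting $\pi=k_0\xi\bigl(1-(v_1v_2)^{-1}\bigr)$, we have
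\[
u_1+u_2-u_1'-u_2'=\pi\,(v_1+v_2),\qquad u_1u_2-u_1'u_2'=2\pi\,(1+v_1v_2).
\]
So \eqref{eq:CD} holds with $\omega=1/\pi$.

If $q^2=-1$, then $\Gamma$ is the union of the two lines $(u,u')=(2v+t,2v-t)$ with $v=\pm1$. Then \eqref{eq:CD} holds with $\omega=v_1/(t_1+t_2)$ if $v_1=v_2$, and with $\omega=0$ if $v_1\ne v_2$.

Finally, $\ell_a$ and $\ell_b$ anticommute for $a\ne b$. So only the diagonal terms contribute to $\{\Psi(\pp_1),\Psi(\pp_2)\}$, and by \eqref{eq:CD} their sum telescopes to the stated formula.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Let $\mathcal E$ be the $\wh Z$-module of elements $x\in\wh\A_\beta$ such that $T_ax\one=qx\one$ for all $a$. For $x\in\mathcal E$, the assignment $\one\mapsto x\one$ defines an endomorphism of the $\wh H_\beta$-module $\wh P_\beta$. It is right multiplication by $x$ on $\wh\A_\beta$.

Let $h\colon i\to j$ be an arrow. By Theorem~\ref{th:KKT}\,(a) and (b), $z=\eta^{(i)}(u)$ is a formal coordinate on $\Gamma$ at $(i,j)$. Let $\pp_h(z)=(u(z),u'(z))$ be the corresponding parametrization. Up to units of $\wh B[[z]]e(\nu)$, we have
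\[
w_b-u(z)=\begin{cases}z-\eta_b&\text{if }\nu_b=i,\\1&\text{otherwise,}\end{cases}\qquad
w_b-u'(z)=\begin{cases}Q_{ij}(z,\eta_b)&\text{if }\nu_b=j,\\1&\text{otherwise.}\end{cases}
\]
Hence $\Delta(\pp_h)$ and $\Delta(\bar\pp_h)$ are equal to $D_h$ and $\bar D_h$ up to units. These units are $\Sym_n$-invariant, so they lie in $\wh Z[[z]]$.

Note that $\wh U_h=\wh Z[[z]]/(D_h)$. Let $\psi_h$ and $\psi_h^*$ be the classes modulo $D_h$ of $\Psi(\pp_h(z))$ and $\Psi(\bar\pp_h(z))$. By Lemma~\ref{lem:Psi}\,(i), both belong to $\mathcal E\otimes_{\wh Z}\wh U_h$. In \eqref{eq:Psi}, the coefficient of $\ell_a$ is a unit multiple of $g_a$ for $\psi_h$, and of $g_a^*$ for $\psi_h^*$. Since $N_h$ and $N^*_h$ are ideals, we get
\begin{equation}\label{eq:int}
\psi_h\in\wh\A_\beta\cdot\wh N_h,\qquad \psi^*_h\in\wh\A_\beta\cdot\wh N^*_h .
\end{equation}

We now compute anticommutators by Lemma~\ref{lem:Psi}\,(ii). For arrows $h$ and $k$, we work in $\wh U_h\otimes_{\wh Z}\wh U_k$, with variables $z_1,z_2$.
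\begin{itemize}
\item No arrow is the reverse of an arrow, so $\omega(\pp_h,\pp_k)$ and $\omega(\bar\pp_h,\bar\pp_k)$ are regular. Hence $\{\psi_h,\psi_k\}$ and $\{\psi^*_h,\psi^*_k\}$ lie in the ideal generated by $\bar D_h(z_1)\bar D_k(z_2)$.
\item If $h\ne k$, then $\omega(\pp_h,\bar\pp_k)$ is regular, and $\{\psi_h,\psi_k^*\}=0$.
\item If $h=k$, then $\omega(\pp_h,\bar\pp_h)$ is a unit divided by $z_1-z_2$. Evaluating at the roots $\eta_a,\eta_b$ of $D_h$, we obtain
\[
\{\psi_h(\eta_a),\psi_h^*(\eta_b)\}=\delta_{ab}\,\bigl(\mu_h\cdot\partial_zD_h\cdot\bar D_h\bigr)(\eta_a)
\]
for a unit $\mu_h\in\wh Z[[z]]$.
\end{itemize}
Replace $\psi_h^*$ by $\mu_h^{-1}\psi_h^*$. This makes $\mu_h=1$ and preserves the other properties.

Define a $\wh B_\loc$-linear map $\gamma_0\colon W\to(\wh\A_\beta)_\loc$ by applying the pairing \eqref{eq:pair}:
\[
\gamma_0(f)=\langle f,\psi^*_h\rangle\quad(f\in\wh U_h),\qquad \gamma_0(g)=\langle\psi_h,g\rangle\quad(g\in\wh U^*_h).
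\]
Then $\gamma_0(V)\subset\mathcal E_\loc$. By \eqref{eq:int} and Lemma~\ref{lem:N}\,(ii), we also have $\gamma_0(\wh N\oplus\wh N^*)\subset\wh\A_\beta$.

The second and third computations above, together with \eqref{eq:pair}, show that $\{\gamma_0(f),\gamma_0(g)\}=\langle f,g\rangle$ for $f\in\wh U_h$ and $g\in\wh U_k^*$. Now take two elements which both lie in $\bigoplus\wh U_h$, or both in $\bigoplus\wh U^*_h$. The first computation shows that the denominators $\bar D_h$ and $\bar D_k$ cancel in their anticommutator, which is therefore a value of $\tr\otimes\tr$ on $\wh U_h\otimes\wh U_k$. Altogether,
\[
\{\gamma_0(x),\gamma_0(x')\}=\langle x,x'\rangle+\mathsf b(x,x')\qquad(x,x'\in V),
\]
where $\mathsf b$ is a symmetric bilinear form on $V$ with values in $\wh Z$.

It remains to remove $\mathsf b$. Choose a $\wh Z$-basis $\{x_r\}$ of $V$. Let $\Cl$ be the Clifford superalgebra on generators $\zeta_r,\zeta_r^*$, with $\{\zeta_r,\zeta_s^*\}=\delta_{rs}$ and all other anticommutators zero. Define $\gamma$ by
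\[
\gamma(x_r)=\gamma_0(x_r)+\zeta_r-\frac12\sum_s\mathsf b(x_r,x_s)\zeta^*_s .
\]
Then (a) holds. Property (b) holds because $\wh N\oplus\wh N^*\subset\wh B\otimes_{\wh Z}V$. Property (c) holds because $\gamma(V)\subset\mathcal E_\loc\otimes\Cl$. This proves Lemma~\ref{lem:key}, and with it Theorem~\ref{th:main}. \qed

\subsection{Cyclotomic queer $q$-Schur superalgebras}\label{sec:cyc}

For a dominant weight $\Lambda=\sum l_i\Lambda_i$, let $\mathcal I\subset H_n$ be the two-sided ideal generated by
\[
\prod_i\ \prod_{t+t^{-1}=i}(X_1-t)^{l_i},
\]
and set $H_n^\Lambda=H_n/\mathcal I$. For $I$ large enough, $H_n^\Lambda$ is the direct sum of the graded cyclotomic quotients $\RC^\Lambda_\beta$, and the completion of $\mathcal I$ at $\beta$ is the completion of a homogeneous ideal of $\RC_\beta$ \cite[\S4.7]{KKT}.

Let $x_\lambda=\sum_{\pi\in\Sym_\lambda}q^{l(\pi)}T_\pi$. Let $r$ be any $\Sym_\lambda$-invariant product of factors $w_a-i$ with $i\in\kk$. In analogy with \cite{DJM}, set
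\[
M^\Lambda(\lambda,r)=H_n^\Lambda\,x_\lambda r .
\]
If $i_0$ is an odd vertex, then $H_n^{\Lambda_{i_0}}$ is the finite Hecke-Clifford superalgebra. The endomorphism algebra $\mathcal Q_q(m,n)$ of $\bigoplus_\lambda M^{\Lambda_{i_0}}(\lambda,1)$ is the queer $q$-Schur superalgebra of \cite{DW}, up to normalizing the generators and exchanging left and right modules.

\begin{corollary}\label{cor:cyc}
\begin{enumerate}[\rm(i)]
\item Every $M^\Lambda(\lambda,r)$ admits the structure of a graded module over $\bigoplus_\beta\RC_\beta^\Lambda$. Hence the endomorphism algebra of any finite direct sum of these modules is a graded superalgebra.
\item The superalgebra $\mathcal Q_q(m,n)$ is graded. It is graded Morita superequivalent to
\[
\bigoplus_\beta\End_{\RC_\beta}\Bigl(\bigoplus_\ub\RC^{\Lambda_{i_0}}_\beta\otimes_{\RC_\beta}\bP_\ub\Bigr).
\]
For $m\ge n$, it has $\bigoplus_\beta\RC^{\Lambda_{i_0}}_\beta$ as a graded corner.
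\end{enumerate}
\end{corollary}

\begin{proof}
(i) The element $r$ commutes with $\mathsf H_\lambda$, so $\one\mapsto r\one$ defines an endomorphism $p\mapsto pr$ of $P_\lambda$. Since $H_n$ is free as a left $\mathsf H_\lambda$-module, the homomorphisms $P_\lambda\to H_n$ are the maps $\one\mapsto x_\lambda h$ with $h\in H_n$. As $\mathcal I$ is two-sided, the kernel of the surjection $P_\lambda\to M^\Lambda(\lambda,r)$, $\one\mapsto x_\lambda r$, equals
\[
\{p\in P_\lambda\,;\ \varphi(pr)\in\mathcal I\text{ for all }\varphi\in\Hom_{H_n}(P_\lambda,H_n)\}.
\]
This description commutes with completion at $\beta$, which we now perform.

On each summand of \eqref{eq:Plam}, the endomorphism $r$ comes from an element of the completion of $Z_{\lambda_1}\otimes\dots\otimes Z_{\lambda_m}$. This element is the product of a unit and a homogeneous element $r_0$, obtained by replacing $(w_a-i)e(\nu)$ with $\eta_ae(\nu)$ if $\nu_a=i$, and with $e(\nu)$ otherwise. The unit acts as an automorphism of the summand, so we may replace $r$ by $r_0$ in the description of the kernel. The kernel is therefore the completion of a graded submodule of $\bigoplus\bP^\flat_\ub$. The quotient is finite-dimensional, hence unchanged by completion, and it is graded.

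(ii) We have $M^{\Lambda_{i_0}}(\lambda,1)\simeq H_n^{\Lambda_{i_0}}\otimes_{H_n}P_\lambda$. Apply \eqref{eq:Plam}, and recall that $\bP^\flat_\ub$ and $\bP_\ub$ have the same summands up to shifts.
\end{proof}

\subsection{The case $q^2=1$ and the case of characteristic two}\label{sec:rest}

If $q^2=1$, then $H_n=A_n\rtimes\Sym_n$. Any choice of local coordinates $\eta^{(i)}$ gives an equivariant isomorphism $\wh A_\beta\simeq\wh\A_\beta$. So $\wh H_\beta$ is the completion of the graded superalgebra $\A_\beta\rtimes\Sym_n$, in which $\deg T_a=0$. The $P_\lambda$ are induced from subalgebras of degree zero. Hence $\wh{\mathcal S}_\beta(m)$ is again the completion of a graded superalgebra, and the proof of Corollary~\ref{cor:cyc}\,(i) applies with $\A_\beta\rtimes\Sym_n$ in place of $\RC_\beta$.

In characteristic two, Theorem~\ref{th:KKT} and our extension of it fail for every $q$, already for $n=1$. They would give the superalgebra $R=H_1/((X_1-1)^3)$ a non-trivial grading compatible with the parity, and there is none.

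Indeed, take any such grading. The even part $R_{\bar0}=\kk[X_1]/((X_1-1)^3)$ is generated by a homogeneous nilpotent element $y$. The odd part $R_{\bar0}C_1$ contains a homogeneous unit, necessarily of degree zero. Conjugation by this unit preserves degrees, and it acts on $R_{\bar0}$ by $X_1\mapsto X_1^{-1}$. This involution is non-trivial, because $X_1-X_1^{-1}=X_1^{-1}(X_1-1)^2\ne0$. If $\deg y\ne0$, it must send $y$ to $\pm y=y$, a contradiction. So $\deg y=0$, and the grading is trivial.

\section{Relation to affine Sergeev superalgebras}

Now let $A_n$ be generated by commuting even elements $x_a$ and odd elements $C_a$, with $\{C_a,C_b\}=2\delta_{ab}$ and $C_ax_b=(-1)^{\delta_{ab}}x_bC_a$. The \emph{affine Sergeev superalgebra} $H_n$ is generated by $A_n$ and $\mathsf H_n=\kk\Sym_n$, whose Coxeter generators we denote by $t_a$. The relations are $t_aC_b=C_{s_a(b)}t_a$, $t_ax_b=x_bt_a$ for $b\ne a,a+1$, and
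\[
t_ax_a=x_{a+1}t_a-1-C_aC_{a+1},\qquad t_ax_{a+1}=x_at_a+1-C_aC_{a+1}.
\]
Set $w_a=x_a^2$ and $K(u,u')=(u-u')^2-2(u+u')$. We define $P_\lambda$, $\mathcal S(m,n)$ and $M^\Lambda(\lambda,r)$ as before, with $t_a$ in place of $T_a$ and $1$ in place of $q$. The cyclotomic ideal is generated by $\prod_i\prod_{t^2=i}(x_1-t)^{l_i}$. By \cite[Theorem 5.4 and Lemma 5.5]{KKT}, Theorem~\ref{th:KKT} holds in this setting, with $I_{\rm odd}=I\cap\{0\}$.

\begin{theorem}\label{th:deg}
Theorem~\ref{th:main} and Corollary~\ref{cor:cyc} hold for the affine Sergeev superalgebra.
\end{theorem}

\begin{proof}
Only Lemma~\ref{lem:Psi} needs a new proof. The conic $\Gamma$ is parametrized by $(u,u')=(v^2+v,v^2-v)$. Put $C_a'=C_ax_a$ and $\ell_a=C_a'-vC_a$, and define $\Psi$ by \eqref{eq:Psi}. We have $C_a'^2=-w_a$ and $\{C_a,C_a'\}=0$.

For $n=2$ and $t=t_1$, put $\delta=C_2-C_1$ and $\delta'=C'_2-C'_1$. Then $\delta^2=2$, $\delta'^2=-w_1-w_2$ and $\{\delta,\delta'\}=0$. The defining relations give
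\[
tC_1'=C_2't-\delta,\quad tC_2'=C_1't-\delta,\quad tw_1=w_2t-\delta\delta',\quad tw_2=w_1t+\delta\delta'.
\]
So $t-1$ acts on $A_2\one$ by
\begin{gather*}
C_1\mapsto\delta,\qquad C_2\mapsto-\delta,\qquad C_1'\mapsto\delta'-\delta,\qquad C_2'\mapsto-\delta'-\delta,\\
C_1w_2+w_1C_2\mapsto2\delta',\qquad C_1'w_2+w_1C_2'\mapsto0 .
\end{gather*}
It therefore sends $\Psi$ to
\[
\bigl(u+u'-v(u-u')\bigr)\delta+(u-u'-2v)\delta'=0 .
\]
This proves part (i) of the lemma. For part (ii), we have $\{\ell_a(\pp_1),\ell_a(\pp_2)\}=2(v_1v_2-w_a)$, so \eqref{eq:CD} holds with $\omega=1/(v_1+v_2)$. The remaining arguments of \S\S\,\ref{sec:proof}--\ref{sec:cyc} are unchanged.
\end{proof}

For $\Lambda=\Lambda_0$ and $r=1$, we obtain the Schur superalgebra $Q(m,n)$ of \cite{BK2}. Its modules are the polynomial representations of degree $n$ of the supergroup $Q(m)$. Thus this category has a graded version in every characteristic $p\ne2$. For $m\ge n$, the Schur functor is given by an idempotent of degree zero. It therefore lifts to a functor with values in the graded modules over the cyclotomic quiver Hecke-Clifford superalgebra, which is of type $A^{(2)}_{p-1}$ when $p>0$.

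\end{document}
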